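\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Bipolar Filtration Refines the Solvable Filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cochran, Harvey and Horn defined the classes of $n$-positive, $n$-negative and $n$-bipolar knots, and placed them inside a variant of the Cochran-Orr-Teichner solvable filtration from which the spin condition has been deleted. We show that at every half-integer level this variant coincides with the original filtration, for knots and for links. It follows that an $(n+1)$-positive, $(n+1)$-negative or $(n+1)$-bipolar knot or link is $(n.5)$-solvable.

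For links the loss of half a level cannot be avoided: for every $n$ we construct an $n$-positive link with two components which is not $(n)$-solvable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be the group of smooth concordance classes of oriented knots in $S^3$. Much of what is known about $\C$ is organised by two filtrations. The \emph{solvable filtration} of T.~Cochran, K.~Orr and P.~Teichner \cite{COT},
\[
\C \supset \FF_{(0)} \supset \FF_{(0.5)} \supset \FF_{(1)} \supset \FF_{(1.5)} \supset \cdots,
\]
approximates the exterior of a slice disc by spin 4-manifolds with hyperbolic intersection forms. The \emph{bipolar filtration} of Cochran, S.~Harvey and P.~Horn \cite{CHH},
\[
\C \supset \mathcal{B}_0 \supset \mathcal{B}_1 \supset \mathcal{B}_2 \supset \cdots,
\]
uses definite 4-manifolds instead. Here $\mathcal{B}_n = \mathcal{P}_n \cap \mathcal{N}_n$, where $\mathcal{P}_n$ and $\mathcal{N}_n$ are the monoids of $n$-positive and $n$-negative knots. In both cases the index records how deep in the derived series of the fundamental group the second homology can be represented. See Definitions \ref{defn:solvable} and \ref{defn:positive}.

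The second filtration was designed as a refinement of the first. However, the definite 4-manifolds involved are not spin unless their second homology vanishes. The comparison made in \cite[Section~5]{CHH} is therefore with a larger filtration $\{\FF^{\odd}_{(h)}\}$, obtained by dropping the word ``spin'' from the definition of $\FF_{(h)}$. It is shown there that
\[
\mathcal{P}_n \cup \mathcal{N}_n \subseteq \FF^{\odd}_{(n)}.
\]
The difference is real: the right handed trefoil lies in $\mathcal{P}_0$, and its Arf invariant keeps it out of $\FF_{(0)}$.

This leaves the question of whether sufficiently positive knots are $(n)$-solvable in the original sense. A $1$-positive knot is algebraically slice \cite{CHH}, and so lies in $\FF_{(0.5)}$. As far as I know, no inclusion $\mathcal{B}_m \subseteq \FF_{(h)}$ has been proved with $h \geq 1$, for any $m$. When examples with both properties are wanted, as in \cite{CMP}, the two properties are verified separately.

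We answer the question by showing that the spin condition can be recovered at every half-integer level.

\begin{theorem}\label{thm:main}
Let $M$ be a closed, connected, oriented 3-manifold with torsion-free first homology, and let $n \geq 0$ be an integer. If $M$ bounds an odd $(n.5)$-solution, then $M$ bounds an $(n.5)$-solution. In particular $\FF^{\odd}_{(n.5)} = \FF_{(n.5)}$, and the same holds for links.
\end{theorem}

Thus the two solvable filtrations interleave,
\[
\FF_{(n+1)} \subseteq \FF^{\odd}_{(n+1)} \subseteq \FF_{(n.5)} \subseteq \FF_{(n)},
\]
and have the same intersection. The comparison with the bipolar filtration follows.

\begin{corollary}\label{cor:bipolar}
For every $n \geq 0$, a knot or link which is $(n+1)$-positive or $(n+1)$-negative is $(n.5)$-solvable. In particular
\[
\mathcal{B}_{n+1} \subseteq \FF_{(n.5)} \quad \text{and} \quad \bigcap_n \mathcal{B}_n \subseteq \bigcap_n \FF_{(n)}.
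\]
\end{corollary}

Our second theorem shows that neither statement extends to the integer levels for links.

\begin{theorem}\label{thm:sharp}
For every $n \geq 0$ there is a two component link which is $n$-positive, and hence bounds an odd $(n)$-solution, but which is not $(n)$-solvable.
\end{theorem}

I have not been able to decide whether Theorem \ref{thm:sharp} has an analogue for knots when $n \geq 1$.

\begin{question}\label{question}
Is every $n$-positive knot $(n)$-solvable, for $n \geq 1$?
\end{question}

Only this half level is in doubt. The iterated doubles of Cochran, Harvey and C.~Leidy \cite{CHL}, built from a connected sum of sufficiently many right handed trefoils, are not $(n.5)$-solvable, and they are $n$-positive by \cite[Section~3]{CHH}.

The proof of Theorem \ref{thm:main} is short. The second Stiefel-Whitney class of an odd solution is dual to a union of surfaces representing the Lagrangian. At a half-integer level these surfaces lie one step deeper in the derived series than their duals, and this step is what allows us to cut them out and fill in with simply connected spin manifolds. Working in the complement of a characteristic surface goes back to M.~Freedman and R.~Kirby \cite{FK}, and for a sphere our operation may be taken to be a Gluck twist.

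The obstruction in Theorem \ref{thm:sharp} is the mod 2 Sato-Levine invariant, computed in a finite cover. The case $n=0$, which is the Whitehead link, is known: see T.~Martin's classification of links up to $(0)$-solvability \cite{Martin}. The use of $p$-group covers to obstruct solvability is due to J.~C.~Cha \cite{Cha}.

\subsection{Organisation of the paper}
Section \ref{sec:prelim} gives the definitions and explains how to pass from homology classes to embedded surfaces. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Corollary \ref{cor:bipolar} is deduced from it in Section \ref{sec:positive}. Section \ref{sec:sharp} constructs the links of Theorem \ref{thm:sharp} and the obstruction which detects them.

\section{Preliminaries}\label{sec:prelim}

Manifolds are compact, oriented and topological unless we say otherwise. Homology has integer coefficients unless others are shown. The derived series of a group $G$ is $G^{(0)} = G$, $G^{(k+1)} = [G^{(k)},G^{(k)}]$.

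\subsection{Fillings and solutions}

Let $M$ be a closed connected 3-manifold with $H_1(M)$ torsion-free. The main example is the zero framed surgery $M_L$ on a link $L$ whose pairwise linking numbers vanish.

\begin{definition}
A \emph{filling} of $M$ is a connected 4-manifold $W$ with $\partial W = M$ such that $H_1(M) \to H_1(W)$ is an isomorphism.
\end{definition}

\begin{lemma}\label{lem:filling}
Let $W$ be a filling of $M$. Then $H_2(W)$ is free abelian, the intersection form is unimodular, the map $H_2(M) \to H_2(W)$ is zero, and
\[
\chi(W) = 1 - b_1(M) + b_2(W).
\]
Moreover $H_2(W;\F_2) = H_2(W) \otimes \F_2$, so that $W$ is spin if and only if its intersection form is even.
\end{lemma}

\begin{proof}
We have $H_0(W,M) = H_1(W,M) = 0$, and $H_1(W)$ is free. Duality and the universal coefficient theorem give $H_3(W) = 0$ and
\[
H_2(W) \cong \Hom(H_2(W,M),\Z), \qquad H_2(W,M) \cong \Hom(H_2(W),\Z).
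\]
So these two groups are free of the same rank. The map $H_2(W) \to H_2(W,M)$ is onto, since $H_1(M) \to H_1(W)$ is injective, and it is therefore an isomorphism. The last assertion follows from the universal coefficient theorem and the Wu formula.
\end{proof}

Write $G = \pi_1(W)$ and $\Lambda_k = \Z[G/G^{(k)}]$. Let
\[
\lambda_k \colon H_2(W;\Lambda_k) \times H_2(W;\Lambda_k) \to \Lambda_k
\]
be the equivariant intersection form. It is hermitian, and we take it to be linear in the first variable.

\begin{definition}[\cite{COT,CHH}]\label{defn:solvable}
A filling $W$ is an \emph{odd $(n)$-solution} if there are classes $\ell_1,\dots,\ell_r,d_1,\dots,d_r \in H_2(W;\Lambda_n)$, whose images form a basis of $H_2(W)$, such that
\[
\lambda_n(\ell_i,\ell_j) = 0 \quad \text{and} \quad \lambda_n(\ell_i,d_j) = \delta_{ij}.
\]
It is an \emph{odd $(n.5)$-solution} if, in addition, the $\ell_i$ are the images of classes $\widetilde{\ell}_i \in H_2(W;\Lambda_{n+1})$ with $\lambda_{n+1}(\widetilde{\ell}_i,\widetilde{\ell}_j) = 0$ for all $i,j$.

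An \emph{$(h)$-solution} is an odd $(h)$-solution which is spin. (So ``odd'' means ``not necessarily spin''.) A knot or link $L$ is \emph{$(h)$-solvable} if $M_L$ bounds an $(h)$-solution. The knots which bound solutions and odd solutions form $\FF_{(h)}$ and $\FF^{\odd}_{(h)}$ respectively.
\end{definition}

An odd $(n+1)$-solution is an odd $(n.5)$-solution, by the naturality of the forms $\lambda_k$. In Remark \ref{rem:definitions} we reconcile Definition \ref{defn:solvable} with the other versions in the literature.

\subsection{Representing classes by surfaces}

A \emph{$(k)$-surface} in $W$ is a map of a closed connected oriented surface whose fundamental group has image in $G^{(k)}$, together with a lift to the cover with group $G/G^{(k)}$. It represents a class in $H_2(W;\Lambda_k)$. The following tubing argument is standard; compare \cite[Sections~7~and~8]{COT}.

\begin{lemma}\label{lem:tubing}
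Suppose that $x_1,\dots,x_r \in H_2(W;\Lambda_k)$ satisfy $\lambda_k(x_i,x_j) = 0$ for all $i,j$. Then the $x_i$ are represented by disjointly embedded $(k)$-surfaces with trivial normal bundles.
\end{lemma}

\begin{proof}
The complement of an interior point of $W$ is smoothable \cite[Theorem~8.2]{FQ}, so we may use smooth general position. Represent each $x_i$ by a connected surface in the cover, and project to obtain generically immersed $(k)$-surfaces $L_i$. A double point $p$ of $L_i$ has a sign $\varepsilon_p$ and a label $g_p \in G/G^{(k)}$, which is inverted when the two sheets are interchanged. If $e_i$ is the normal Euler number of $L_i$, then
\begin{equation}\label{eq:wall}
\lambda_k(x_i,x_i) = e_i + \sum_p \varepsilon_p\,(g_p + g_p^{-1}).
\end{equation}
Add local kinks so that the double points with label $1$ have signed count zero. Since the left hand side of \eqref{eq:wall} vanishes, the double points of $L_i$ can now be arranged in pairs with opposite signs and, after ordering the sheets, equal labels. The same is true of the points of $L_i \cap L_j$ for $i \neq j$.

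Given such a pair, join its two points by an arc on the second sheet which misses all other double points. Remove two small discs from the first sheet, and join their boundaries by the normal circle bundle over the arc. The signs are opposite, so the new surface is oriented. The labels agree, so it lifts to the cover. Its class is unchanged, since the tube and the two discs bound a lift of the normal disc bundle over the arc. After all pairs have been removed the surfaces are disjointly embedded, and \eqref{eq:wall} shows that their Euler numbers vanish.
\end{proof}

\begin{remark}\label{rem:definitions}
The definition in \cite{COT} also requires the intersection form to vanish on the $d_i$, and the self-intersection forms to vanish on both families. This can always be arranged in an $(h)$-solution.

Indeed, since $W$ is spin, the Euler number in \eqref{eq:wall} is even for every class. So the matrix $(\lambda_n(d_i,d_j))$ has the form $B + B^*$. Replacing $d_i$ by $d_i - \sum_j B_{ij}\ell_j$ makes this matrix zero. By Lemma \ref{lem:tubing}, each of the two families is then represented by disjoint framed embeddings, $L_i$ and $D_j$ say. At a half-integer level the $L_i$ are $(n+1)$-surfaces. Finally, tubing the $D_j$ along the $L_i$ makes the two families geometrically dual, which gives the version of the definition phrased in terms of embedded surfaces.
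\end{remark}

\section{Odd $(n.5)$-solutions can be made spin}\label{sec:main}

This section contains the proof of Theorem \ref{thm:main}. We will remove a neighbourhood of the Lagrangian and fill the resulting boundary components in a different way. The new fillings may have a great deal of second homology, but they are simply connected. What has to be checked is that the part of their homology which comes from the boundary acquires dual classes over $\Lambda_n$.

We begin with the pieces to be glued in.

\begin{lemma}\label{lem:caps}
Let $Y$ be a closed connected spin 3-manifold with $H_1(Y)$ torsion-free. Then $Y$ is the spin boundary of a simply connected 4-manifold $Z$ such that $H_2(Y) \to H_2(Z)$ is injective, and such that the intersection form of $Z$ is the orthogonal sum of the zero form on $H_2(Y)$ and a number of hyperbolic planes.
\end{lemma}

\begin{proof}
Since $\Omega_3^{\mathrm{spin}} = 0$, the manifold $Y$ bounds a connected spin 4-manifold $Z$. Spin surgery on circles makes $Z$ simply connected. Then $H_2(Z)$ is free, $H_3(Z,Y) \cong H^1(Z) = 0$, and there is an exact sequence
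\[
0 \to H_2(Y) \to H_2(Z) \to \Hom(H_2(Z),\Z) \to H_1(Y) \to 0,
\]
whose middle map is the adjoint of the intersection form. So $H_2(Y)$ is the radical of this form, and is a direct summand. The cokernel $H_1(Y)$ is torsion-free, so the form induced on $H_2(Z)/H_2(Y)$ is unimodular.

This form is even, and hence its signature is divisible by $8$. Make the signature zero by taking connected sums with copies of Freedman's $E_8$ manifold \cite{Freedman}, with the appropriate orientation. An even unimodular form of signature zero is a sum of hyperbolic planes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W$ be an odd $(n.5)$-solution for $M$, with fundamental group $G$ and classes $\widetilde{\ell}_i$, $\ell_i$, $d_i$, for $1 \leq i \leq r$. By Lemma \ref{lem:tubing}, the $\widetilde{\ell}_i$ are represented by disjointly embedded $(n+1)$-surfaces $L_i$ with trivial normal bundles. Let $g_i$ be the genus of $L_i$, and let $W_0$ be the complement of open tubular neighbourhoods of the $L_i$. Then
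\[
\partial W_0 = M \sqcup Y, \qquad Y = \bigsqcup_{i=1}^r Y_i, \qquad Y_i \cong L_i \times S^1.
\]
The image of $\pi_1(Y_i)$ in $G$ is the image of $\pi_1(L_i)$, and so lies in $G^{(n+1)}$.

\smallskip
\noindent\emph{Step 1. The manifold $W_0$ is spin.}
Consider the class
\[
c = \sum_i (d_i \cdot d_i)\,[L_i] \in H_2(W).
\]
We have $c \cdot \ell_j = 0 = \ell_j \cdot \ell_j$ and $c \cdot d_j = d_j \cdot d_j$. Self-intersection is additive modulo $2$, and the $\ell_j$ and $d_j$ generate $H_2(W;\F_2)$ by Lemma \ref{lem:filling}. Hence
\[
\langle w_2(W),x\rangle = x \cdot x = c \cdot x \quad \text{for all } x \in H_2(W;\F_2).
\]
A class which comes from $W_0$ has zero intersection with each $L_i$. Therefore $w_2(W_0)$ vanishes on $H_2(W_0;\F_2)$, and so $w_2(W_0)=0$.

Fix a spin structure on $W_0$. Let $Z_i$ be given by Lemma \ref{lem:caps}, with $\partial Z_i = -Y_i$ as spin manifolds, and define
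\[
W' := W_0 \cup_Y \bigsqcup_{i=1}^r Z_i.
\]
This is a spin manifold with boundary $M$. We will show that it is an $(n.5)$-solution.

\smallskip
\noindent\emph{Step 2. The fundamental group.}
By van Kampen's theorem, $G$ is the quotient of $\pi_1(W_0)$ by the normal closure of the meridians of the $L_i$. Likewise $G' := \pi_1(W')$ is the quotient of $\pi_1(W_0)$ by the normal closure of the groups $\pi_1(Y_i)$. So $G'$ is the quotient of $G$ by a normal subgroup contained in $G^{(n+1)}$, and
\[
G/G^{(k)} \cong G'/G'^{(k)} \quad \text{for } k \leq n+1.
\]
Taking $k=1$ shows that $W'$ is a filling of $M$. For $k \leq n+1$ we use the same notation $\Lambda_k$ and $\lambda_k$ for $W$ and for $W'$. The corresponding covers of $W$ and $W'$ restrict to the same cover of $W_0$, and are trivial over $Y$ and over each $Z_i$.

\smallskip
\noindent\emph{Step 3. The map $H_1(Y;\Lambda_n) \to H_1(W_0;\Lambda_n)$ is zero.}
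By excision and the Thom isomorphism, $H_1(W,W_0;\Lambda_n) = 0$ and $H_2(W,W_0;\Lambda_n) \cong \Lambda_n^r$. So there is an exact sequence
\[
H_2(W;\Lambda_n) \to \Lambda_n^r \to H_1(W_0;\Lambda_n) \to H_1(W;\Lambda_n) \to 0,
\]
whose first map sends $x$ to $(\lambda_n(x,\ell_i))_i$. The classes $d_j$ show that this map is onto. Therefore
\[
H_1(W_0;\Lambda_n) \cong H_1(W;\Lambda_n) \cong G^{(n)}/G^{(n+1)}.
\]
Every loop in $Y$ represents an element of $G^{(n+1)}$, so each of its lifts is zero in this group.

\smallskip
\noindent\emph{Step 4. The Lagrangian.}
Put $s = \sum_i (2g_i+1)$, the rank of $H_2(Y)$. Choose a basis $y_1,\dots,y_s$ of $H_2(Y)$ with each element carried by one component. Let $e_1,f_1,\dots,e_m,f_m$ be the union of hyperbolic bases for complements of $H_2(Y_i)$ in $H_2(Z_i)$.

Fix a lift of each $Z_i$ to the universal cover of $W'$. Then the $y_u$, $e_j$ and $f_j$ become classes in $H_2(W';\Z[G'])$. Distinct lifts of the $Z_i$ are disjoint, so the equivariant intersection numbers of these classes are their ordinary integer intersection numbers. In particular the intersection form over $\Z[G']$ vanishes on
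\begin{equation}\label{eq:lagrangian}
y_1,\dots,y_s,\ e_1,\dots,e_m,
\end{equation}
and so does $\lambda_{n+1}$. We also have $\lambda_n(y_u,f_j) = 0$ and $\lambda_n(e_i,f_j) = \delta_{ij}$.

\smallskip
\noindent\emph{Step 5. The duals.}
Let $c_1,\dots,c_s$ be the basis of $H_1(Y)$ which is dual to the $y_u$ under the intersection pairing of $Y$. Regard the $c_u$ as elements of $H_1(Y;\Lambda_n)$, using the chosen lifts. Each $c_u$ vanishes in $H_1(W_0;\Lambda_n)$ by Step 3. It also vanishes in $H_1(\bigsqcup Z_i;\Lambda_n)$, since this group is zero. By the Mayer-Vietoris sequence there is a class $x_u \in H_2(W';\Lambda_n)$ with boundary $c_u$.

The intersection of a cycle in $Y$ with $x_u$ equals, up to a fixed sign, its intersection in $Y$ with the boundary of $x_u$. After changing the signs of the $x_u$ if necessary, we have
\[
\lambda_n(y_v,x_u) = \delta_{uv}.
\]
Now replace $x_u$ by $x_u - \sum_j \lambda_n(x_u,e_j)f_j$. This preserves the last equation, and achieves $\lambda_n(e_j,x_u) = 0$. The classes
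\begin{equation}\label{eq:duals}
x_1,\dots,x_s,\ f_1,\dots,f_m
\end{equation}
are then dual to the classes \eqref{eq:lagrangian} with respect to $\lambda_n$.

\smallskip
\noindent\emph{Step 6. These classes form a basis.}
Both $W$ and $W'$ are fillings of $M$, and $\sum_i \chi(Z_i) = r + s + 2m$. By Lemma \ref{lem:filling},
\begin{align*}
b_2(W') &= b_2(W) - \sum_i \chi(L_i) + \sum_i \chi(Z_i) \\
&= 2r - \sum_i (2 - 2g_i) + r + s + 2m \\
&= 2(s+m).
\end{align*}
The images in $H_2(W')$ of the $2(s+m)$ classes \eqref{eq:lagrangian} and \eqref{eq:duals} have intersection matrix
\[
\begin{pmatrix} 0 & I \\ I & * \end{pmatrix},
\]
which is unimodular. As $H_2(W')$ is free of rank $2(s+m)$, they form a basis. So $W'$ is an $(n.5)$-solution.
\end{proof}

\begin{remark}
The half-integer hypothesis is used in Step 3, to show that curves on $L_i$ bound over $\Lambda_n$. If the $L_i$ were only $(n)$-surfaces, then some of the classes in $H_2(Y)$ could be left without duals. Section \ref{sec:sharp} shows that no other argument can repair this.
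\end{remark}

\section{Positive links are solvable}\label{sec:positive}

\begin{definition}[\cite{CHH,CP}]\label{defn:positive}
A link $L \subset S^3$ is \emph{$n$-positive} if its components bound disjoint smooth discs $\Delta$ in a smooth, simply connected, positive definite 4-manifold $V$ with $\partial V = S^3$, such that $H_2(V)$ has a basis represented by disjointly embedded closed connected surfaces $S_1,\dots,S_r \subset V \setminus \Delta$ with
\[
\pi_1(S_i) \to \pi_1(V \setminus \Delta)^{(n)}.
\]
It is \emph{$n$-negative} if the same holds with $V$ negative definite, and \emph{$n$-bipolar} if it is both $n$-positive and $n$-negative.
\end{definition}

For knots, the next lemma is the inclusion from \cite[Section~5]{CHH} quoted in the introduction. We give the argument in order to cover links.

\begin{lemma}\label{lem:positon}
If $L$ is $n$-positive or $n$-negative, then its linking numbers vanish and $M_L$ bounds an odd $(n)$-solution.
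\end{lemma}

\begin{proof}
The two cases differ by a change of orientation, so suppose that $L$ is $n$-positive. The discs miss a basis of $H_2(V)$, so they are null-homologous relative to the boundary. Hence the linking numbers vanish, the discs induce the zero framing, and their exterior $P$ has boundary $M_L$. The exact sequence of the pair $(V,P)$ shows that $H_1(P)$ is freely generated by the meridians and that $H_2(P) \cong H_2(V)$. So $P$ is a filling.

The intersection form of $V$ is unimodular and positive, and is diagonal in the basis $S_i$. Since the $S_i$ are disjointly embedded, $\lambda_n(S_i,S_j) = \delta_{ij}$. Take the connected sum of $P$ with $r$ copies of $\overline{\mathbb{CP}}{}^2$, and let $E_1,\dots,E_r$ be the exceptional spheres. The classes $\ell_i = S_i + E_i$ and $d_i = S_i$ satisfy Definition \ref{defn:solvable}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bipolar}]
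If $L$ is $(n+1)$-positive or $(n+1)$-negative, then $M_L$ bounds an odd $(n+1)$-solution by Lemma \ref{lem:positon}. This is an odd $(n.5)$-solution, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
The proof uses only that $H_1(V) = 0$, and makes no use of smoothness. Corollary \ref{cor:bipolar} therefore holds also for the integral homology version of positivity in \cite{CP}, and for locally flat discs and surfaces in a topological $V$.
\end{remark}

\section{An obstruction at the integer levels}\label{sec:sharp}

In this section we prove Theorem \ref{thm:sharp}. Our links are obtained from the unlink by a single twist. Gluing the trace of this twist to a putative $(n)$-solution gives a closed 4-manifold in which $w_2$ is dual to a torus. In a suitable finite cover, the Wu formula will say that the lifts of this torus pair evenly with every product of two one-dimensional classes. We choose the twist so that this fails.

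\subsection{The links}

Let $U$ be the two component unlink, let $E$ be its exterior, and let $F = \pi_1(E)$ be the free group on meridians $a$ and $b$. Fix elements $x,y \in F^{(n)}$, and represent them by an embedded wedge of two circles in $E$.

Any two embeddings of a graph in $S^3$ differ by isotopy and crossing changes, and the arcs which guide the crossing changes can be chosen to miss $U$. So we may assume that the wedge is unknotted in $S^3$. It is then the spine of a thin punctured torus $\Sigma \subset E$ whose boundary $\gamma$ is unknotted in $S^3$.

Attach a 2-handle to $B^4$ along $\gamma$ with framing $+1$. The result is a manifold $V$ diffeomorphic to $\mathbb{CP}^2$ minus an open ball. Let
\[
L(x,y) \subset \partial V \cong S^3
\]
be the image of $U$. It bounds the standard discs in $B^4 \subset V$. Their exterior $P$ is obtained from a 1-handlebody, whose spine $B$ is a wedge of two circles with $\pi_1(B) = F$, by attaching a 2-handle along $\gamma$.

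The surface $\Sigma$ and the core of the 2-handle form an embedded torus $S \subset P$, with $S \cdot S = 1$, which generates $H_2(V)$. Its fundamental group is generated by $x$ and $y$. Therefore $L(x,y)$ is $n$-positive, and $P$ is a filling of $M_{L(x,y)}$.

\subsection{Extending finite covers}

We need a version of the theorem of Cochran and Harvey \cite{CH} on the derived $p$-series; see also \cite{Cha}. We include the proof.

\begin{lemma}\label{lem:covers}
Let $X$ be a connected manifold with fundamental group $\Pi$, and let $B \subset X$ be a wedge of circles with fundamental group $F$. Suppose that $H_1(B;\F_2) \to H_1(X;\F_2)$ is an isomorphism, and that
\[
H_2(X;\F_2[\Pi/\Pi^{(n)}]) \to H_2(X;\F_2)
\]
is onto. Let $F \to Q$ be an epimorphism to a finite 2-group with $Q^{(n)} = 1$. Then it extends over $\Pi$, and the corresponding covers satisfy
\[
H_1(B_Q;\F_2) \xrightarrow{\ \cong\ } H_1(X_Q;\F_2).
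\]
\end{lemma}

\begin{proof}
First we show that the isomorphism follows from the existence of an extension. An extension factors through $\Pi/\Pi^{(n)}$. So there are cycles $z_1,\dots,z_k$ in $C_2(X;\F_2[Q])$ whose images generate $H_2(X;\F_2) \cong H_2(X,B;\F_2)$. Let $C$ be the complex of free $\F_2[Q]$-modules obtained from $C_*(X,B;\F_2[Q])$ by adjoining generators of degree $3$ with boundaries $z_1,\dots,z_k$.

The homology of $\F_2 \otimes_{\F_2[Q]} C$ vanishes in degrees at most $2$. Since $Q$ is a finite 2-group, $\F_2[Q]$ has a finite filtration whose quotients are trivial modules. So the homology of $C$ also vanishes in degrees at most $2$. This says that $H_1(X,B;\F_2[Q]) = 0$, and that $H_2(X,B;\F_2[Q])$ is generated by classes which come from $H_2(X;\F_2[Q])$. The exact sequence of the pair now gives the isomorphism.

We construct the extension by induction on the order of $Q$, the trivial group being clear. Let $\overline{Q}$ be the quotient of $Q$ by a central subgroup of order $2$. By induction $F \to \overline{Q}$ extends over $\Pi$. Let $R \subseteq F$ and $R' \subseteq \Pi$ be the kernels, and write $R^2$ for the subgroup generated by squares. The isomorphism just proved, applied to $\overline{Q}$, says that $R/R^2 \cong R'/R'^2$. Hence $F/R^2 \cong \Pi/R'^2$. The map $F \to Q$ kills $R^2$, and so extends over $\Pi$.
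\end{proof}

\subsection{The parity condition}

Let $F \to Q$ be an epimorphism with $Q^{(n)} = 1$. The loops $x$ and $y$ lift to cycles $\widetilde{x}$ and $\widetilde{y}$ in $B_Q$, starting at the base vertex.

\begin{proposition}\label{prop:parity}
Suppose that $L(x,y)$ is $(n)$-solvable. Then for every epimorphism $F \to Q$ to a finite 2-group with $Q^{(n)} = 1$, and all $\alpha,\beta \in H^1(B_Q;\F_2)$,
\begin{equation}\label{eq:parity}
\sum_{q \in Q} \big( \alpha(q\widetilde{x})\,\beta(q\widetilde{y}) + \alpha(q\widetilde{y})\,\beta(q\widetilde{x}) \big) = 0 \in \F_2.
\end{equation}
\end{proposition}

\begin{proof}
Let $W$ be an $(n)$-solution for $M = M_{L(x,y)}$, and put $X = P \cup_M -W$ and $\Pi = \pi_1(X)$. By Lemma \ref{lem:filling} and the Mayer-Vietoris sequence, $H_1(B) \to H_1(X)$ is an isomorphism, and
\[
H_2(X) = \Z[S] \oplus H_2(W)
\]
is an orthogonal sum. Both summands are generated by classes which lift to $H_2(X;\Z[\Pi/\Pi^{(n)}])$. Since $H_1(X)$ is free, $H_2(X;\F_2) = H_2(X) \otimes \F_2$. So Lemma \ref{lem:covers} applies. We obtain a finite cover $X_Q$, and $\alpha$ and $\beta$ extend to classes in $H^1(X_Q;\F_2)$.

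The form on $H_2(W)$ is even and $S \cdot S = 1$, so $w_2(X)$ is dual to $S$. Therefore $w_2(X_Q)$ is dual to the preimage of $S$. This consists of one torus for each $q \in Q$, with $q\widetilde{x}$ and $q\widetilde{y}$ a basis of its first homology. The left hand side of \eqref{eq:parity} is the value of $\alpha\beta$ on the union of these tori. By the Wu formula it equals
\[
\langle w_2(X_Q)\,\alpha\beta,[X_Q]\rangle = \langle \alpha^2\beta^2,[X_Q]\rangle = \langle \Sq^1(\alpha\beta^2),[X_Q]\rangle.
\]
The last term is zero, because $X_Q$ is closed and orientable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
It suffices to find $x,y \in F^{(n)}$ for which \eqref{eq:parity} fails. For $n=0$, take $x=a$, $y=b$ and $Q = 1$, and let $\alpha,\beta$ be the basis dual to $a,b$.

Suppose now that $n \geq 1$, and put $\Gamma = F/F^{(n)}$. We use two standard properties of this free solvable group.
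\begin{enumerate}
\item[(i)] It has a finite normal series with torsion-free abelian quotients. So it is left orderable, and $\F_2[\Gamma]$ has no zero divisors.
\item[(ii)] It is residually a finite 2-group \cite{Gruenberg}.
\end{enumerate}
Let $x$ be an element of a basis of the non-trivial free group $F^{(n)}$, and let $y = axa^{-1}$. The lift of $x$ to the graph $B_\Gamma$ is a non-zero cycle modulo $2$. So there is an edge $e$ of $B_\Gamma$ such that the component of this cycle in $\F_2[\Gamma]e$ is $pe$, with $p \neq 0$. The corresponding component of the lift of $y$ is $ape$.

Write $p \mapsto \overline{p}$ for the involution of the group ring. Since $a^2 \neq 1$ in $\Gamma$, property (i) shows that
\[
\theta := \overline{p}\,(a + a^{-1})\,p \neq 0 \in \F_2[\Gamma].
\]
By (ii) there is an epimorphism $\Gamma \to Q$, to a finite 2-group, which is injective on the support of $\theta$. Note that $Q^{(n)} = 1$. We keep the same names for the images of $a$, $p$, $\theta$ and $e$, and choose $h \in Q$ whose coefficient in $\theta$ is $1$.

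Let $\alpha$ and $\beta$ be the cocycles on $B_Q$ dual to the edges $e$ and $he$. Writing $p_u$ for the coefficient of $u \in Q$ in $p$, we have
\[
\sum_{q \in Q} \alpha(q\widetilde{x})\,\beta(q\widetilde{y}) = \sum_{u \in Q} p_u\,(ap)_{uh} = (\overline{p}\,a\,p)_h
\]
and
\[
\sum_{q \in Q} \alpha(q\widetilde{y})\,\beta(q\widetilde{x}) = \sum_{u \in Q} (ap)_u\,p_{uh} = (\overline{p}\,a^{-1}p)_h.
\]
The left hand side of \eqref{eq:parity} is therefore $\theta_h = 1$. By Proposition \ref{prop:parity}, the $n$-positive link $L(x,y)$ is not $(n)$-solvable.
\end{proof}

\begin{remark}
For a knot, the analogue of $B$ is a single circle, and the covers supplied by Lemma \ref{lem:covers} are cyclic with $H^1(B_Q;\F_2) \cong \F_2$. So Proposition \ref{prop:parity} has no useful counterpart, and Question \ref{question} will need a different method.
\end{remark}

\end{document}
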